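\documentclass[aps,pra,twocolumn,longbibliography]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{Optimal mode launch for compensation-free multi-mode delay interferometers in phase encoded QKD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a delay interferometer made only of flat mirrors can accept $M$ spatial modes at a given visibility with a beam area proportional to $\sqrt M$. The existing compensation-free approach, a collimated fiber output, needs an area proportional to $M$. The gain comes from passively mapping the fiber modes onto successive ring fringes before the light enters the interferometer. We give an explicit mode set whose visibility is exactly the same for every speckle pattern. We also find the limit for all lossless input optics: for many modes and visibility $V$ close to unity, the least mean square beam radius is asymptotically $0.0817\,\lambda\Delta z\,M^{1/2}(1-V)^{-3/4}$, where $\Delta z$ is the path difference. The explicit set comes within 5\% of this limit in radius. For 1830 modes at 850~nm, a 2~ns delay and a 7.8~mm rms beam radius, the calculated visibility rises from 0.74 to 0.99. The results are analytical and assume an ideal mode converter.
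\end{abstract}
\maketitle

\section{Introduction}

Quantum key distribution (QKD)~\cite{BB84} lets two parties establish a secret key by exchanging weak optical signals. Free-space channels extend it to places that fiber networks do not reach, including satellites~\cite{Liao}. A beam that has crossed the atmosphere couples poorly into a single-mode fiber, so it is natural to carry it from the telescope to the receiver in a multi-mode fiber (MMF). Such a fiber scrambles polarization but preserves the relative phase of two successive pulses. Phase encoding is therefore attractive, provided that the delay interferometer in the receiver works for all guided modes at once.

The difficulty is that light diffracts more in the long arm than in the short one. The usual remedy is field widening~\cite{Hilliard}, in which lenses or glass blocks inside the arms cancel the difference~\cite{Vallone,Jin2018,Jin2019,Cahall}. Recent designs use curved mirrors. They reached multi-mode visibilities above 0.97 with an Offner-type relay~\cite{Offner} and of 0.95--0.97 at a 12~ns delay with a Herriott cell~\cite{Herriott}.

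Tretiakov \textit{et al.}~\cite{Tretiakov} showed that the arms can be left empty if the collimated MMF output is wide enough. They studied the visibility numerically and measured up to 0.95 at 2~ns with a fiber guiding about 55 modes. As far as we know, this remains the best compensation-free approach. Its recognized drawback is that more modes or longer delays call for ever wider beams~\cite{Tretiakov,Offner,Herriott}, which need larger optics and better mirror stability. Reference~\cite{Tretiakov} therefore recommends fibers with few modes, at the expense of coupling efficiency.

In the present work we show that much of this cost is due to the collimator, which uses only the central fringe of the interferometer. The usefulness of the outer fringes is known in other settings. Fields whose angular spectrum lies on them are Montgomery's self-imaging fields~\cite{Montgomery,Indebetouw}, which have recently been generated with orbital angular momentum and other structures~\cite{Yessenov}. Masks that transmit several fringes are used to raise the throughput of Fabry-Perot spectrometers~\cite{Okano}. However, exact Montgomery fields are infinitely wide, and a mask discards most of the light. For QKD one has to know how many orthogonal modes of a given finite size fit on the fringes without loss.

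We answer this question in three steps. First, we solve the model of Ref.~\cite{Tretiakov} in closed form and find that its beam area grows linearly with the number of modes $M$. Second, we construct a launch that needs an area proportional to $\sqrt M$ and has the same visibility for all input fields. Third, we prove that this scaling is the best possible and find the optimal constant. Throughout, the arms contain only air and flat mirrors.

\section{Interferometer modeling for an arbitrary launch}

Consider an aligned Michelson or Mach-Zehnder interferometer with 50:50 splitting and path difference $\Delta z$, whose detectors collect the whole beam. As in Ref.~\cite{Tretiakov}, the field is scalar, monochromatic and paraxial. We measure transverse coordinates in units of
\begin{equation}
\rho_0=\sqrt{\frac{\lambda\Delta z}{4\pi}}
\end{equation}
and the transverse wave vector $\mathbf q$ in units of $1/\rho_0$. A beam is described by its normalized angular spectrum $\psi(\mathbf q)$. Relative to the short arm, the long arm multiplies it by $e^{-i(u-\varphi)}$, where $u=|\mathbf q|^2$ and $\varphi$ is the adjustable interferometer phase. The output powers are
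\begin{equation}\label{eq:power}
P_\pm=\frac12\Bigl[1\pm\int|\psi|^2\cos(u-\varphi)\,d^2q\Bigr].
\end{equation}

By a \emph{launch} we mean any lossless linear optics between the fiber and the first beamsplitter. It turns the guided modes into orthonormal functions $\psi_1,\dots,\psi_M$. Let $\Gamma_{ab}=\langle\psi_a|e^{-iu}|\psi_b\rangle$. If the modes are excited with equal amplitudes and independent uniform phases, the averaged fringe has the visibility
\begin{equation}\label{eq:V}
V=\frac{|\mathrm{Tr}\,\Gamma|}{M}.
\end{equation}
We write $\varepsilon=1-V$, so that diffraction causes a bit error rate of $\varepsilon/2$. The mean square beam radius $\langle x^2+y^2\rangle$ is $\sigma^2=s\rho_0^2$, where
\begin{equation}\label{eq:s}
s=\frac1M\sum_a\int|\nabla_{\mathbf q}\psi_a|^2d^2q .
\end{equation}
We call $s$ the beam size.

Reference~\cite{Tretiakov} instead averages the visibilities of individual speckle patterns. That average, $V'$, is almost the same quantity. The mean square of the single-pattern visibility is $V^2+M^{-2}\sum_{a\ne b}|\Gamma_{ab}|^2$. Since $\sum_{a,b}|\Gamma_{ab}|^2\le M$ and $\sum_a|\Gamma_{aa}|^2\ge MV^2$, we have
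\begin{equation}
V^2\le V'^2\le V^2+\frac{1-V^2}{M}.
\end{equation}
At high visibility $1-V'$ and $1-V$ thus agree to a relative accuracy $O(1/M)$, and our asymptotic results hold for both.

We start with the collimator. Following Ref.~\cite{Tretiakov}, we represent its output by the Hermite-Gaussian modes $\psi_{nn'}$ with $n+n'<N$, so that $M=N(N+1)/2$. Put $\eta=\lambda\Delta z/(2\pi w_0^2)$, where $w_0$ is the spot size parameter, and $\xi=\arctan\eta$. Mehler's formula gives
\begin{equation}
\sum_{n,n'}t^{n+n'}|\psi_{nn'}|^2=\frac{\exp\bigl(-\frac u\eta\frac{1-t}{1+t}\bigr)}{\pi\eta(1-t^2)} .
\end{equation}
Multiplying by $e^{-iu}$ and integrating with $d^2q=\pi\,du$, we obtain
\begin{equation}
\frac{1}{(1-t)[1-t+i\eta(1+t)]}=\sum_{g\ge0}t^g\,\frac{1-e^{-2i(g+1)\xi}}{2i\eta}.
\end{equation}
The sum of the first $N$ coefficients is $\mathrm{Tr}\,\Gamma$, hence
\begin{equation}\label{eq:Vcol}
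V_{\rm col}=\frac{1}{2M\eta}\left|N-e^{-i(N+1)\xi}\,\frac{\sin N\xi}{\sin\xi}\right| .
\end{equation}
Each of the $g+1$ modes with $n+n'=g$ has the size $(g+1)/\eta$ at the waist, which gives
\begin{equation}\label{eq:scol}
s_{\rm col}=\frac{2N+1}{3\eta}.
\end{equation}
For $N\eta\ll1$, Eq.~\eqref{eq:Vcol} reduces to $\varepsilon\simeq(4M+5)\eta^2/18$. For large $N$ the collimator therefore accommodates
\begin{equation}\label{eq:Mcol}
M_{\rm col}\simeq\tfrac94\,\varepsilon^{1/2}s
\end{equation}
modes. This is the law to be improved.

\section{Ring launch modeling}

Equation~\eqref{eq:power} depends on $u$ only modulo $2\pi$. Light may thus be placed on any of the rings
\begin{equation}
u_j=(2j-1)\pi,\qquad j=1,2,\dots
\end{equation}
Let $\chi$ be the azimuth of $\mathbf q$. A mode $\psi=\pi^{-1/2}f(u)e^{il\chi}$ with integer $l$ has the squared norm $\int|f|^2du$ and the size
\begin{equation}\label{eq:radial}
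\int\Bigl(4u|f'|^2+\frac{l^2}{u}|f|^2\Bigr)du .
\end{equation}
We fix a real $m\ge1$, write $\theta=u-u_j$, and define the normalized modes
\begin{equation}\label{eq:modes}
\psi_{jl}\propto\cos^m(\theta/2)\,e^{il\chi}\quad\text{for }|\theta|\le\pi,
\end{equation}
and zero elsewhere. They are apodized Bessel beams. Modes with different $j$ do not overlap in $\mathbf q$, and cross terms between different $l$ vanish on integration over $\chi$. The modes are therefore orthonormal, and both $\Gamma$ and the size are diagonal in this basis.

Let $\langle\cdot\rangle$ denote the average with the weight $\cos^{2m}(\theta/2)$. The integrals $I_p=\int_{-\pi}^{\pi}\cos^p(\theta/2)\,d\theta$ obey $I_{p+2}/I_p=(p+1)/(p+2)$. Hence $\langle e^{-i\theta}\rangle=2\langle\cos^2(\theta/2)\rangle-1=m/(m+1)$, and
\begin{equation}\label{eq:Vring}
\Gamma=-V\,\mathbb I,\qquad V=\frac{m}{m+1}.
\end{equation}
Every superposition of the modes has the same visibility and the same fringe phase. Changes of the speckle pattern in the fiber have no effect on the interference.

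To find the size we introduce
\begin{equation}
a=\frac{m^2}{2m-1},\qquad b=\langle\sec^2(\theta/2)\rangle=\frac{2m}{2m-1}.
\end{equation}
Since $|f'|^2$ is even in $\theta$, the first term of Eq.~\eqref{eq:radial} equals $u_jm^2\langle\tan^2(\theta/2)\rangle=au_j$. In the second term, symmetrization gives $\langle1/u\rangle=u_j^{-1}\langle(1-\theta^2/u_j^2)^{-1}\rangle$. Using $1-\theta^2/u_j^2\ge1-\theta^2/\pi^2\ge\cos^2(\theta/2)$, we obtain
\begin{equation}\label{eq:size}
au_j\le s_{jl}\le au_j+\frac{b\,l^2}{u_j}.
\end{equation}

We now keep all modes for which the right-hand side is at most $T=2\pi aJ$, with an integer $J$. They have $j\le J$ and $|l|\le L(u_j)$, where
\begin{equation}
L(u)=\sqrt{\tfrac m2\,u\,(2\pi J-u)} .
\end{equation}
Ring $j$ holds at least $2L(u_j)-1$ of them. The function $L$ is concave, so its midpoint sum satisfies $2\pi\sum_jL(u_j)\ge\int_0^{2\pi J}L\,du=\sqrt{m/2}\,\pi^3J^2/2$. Thus, for all $m\ge1$ and $J\ge1$ we have a launch with
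\begin{equation}\label{eq:finite}
M\ge\pi^2\sqrt{\frac m8}\,J^2-J,\qquad \sigma^2\le\frac{aJ}{2}\,\lambda\Delta z .
\end{equation}
The visibility~\eqref{eq:Vring} and this bound on the radius hold for every input field. At a fixed visibility the beam area grows as $J$, while the number of modes grows as $J^2$.

For large $J$ the midpoint sum approaches the integral, and $M\simeq T^2/(8a^{3/2}b^{1/2})$. As this count is quadratic in $T$, the upper bounds in Eq.~\eqref{eq:size} average to $2T/3$. For small $\varepsilon$ we have $a\simeq1/(2\varepsilon)$ and $b\simeq1$, so a beam of mean size $s$ accommodates
\begin{equation}\label{eq:Mring}
M_{\rm ring}\simeq\frac{9\sqrt2}{16}\,\varepsilon^{3/2}s^2\approx0.795\,\varepsilon^{3/2}s^2 .
\end{equation}
The ratio to Eq.~\eqref{eq:Mcol} grows without bound with $\varepsilon s$.

The beam stays narrow as it propagates. At a distance $z$ from the waist, $f$ acquires the factor $e^{-iuz/\Delta z}$, which adds $4u_j(z/\Delta z)^2$ to Eq.~\eqref{eq:radial}. By Eq.~\eqref{eq:size}, the relative increase of the area is at most $4(z/\Delta z)^2/a$. For $V=0.99$ and $|z|=\Delta z/2$ this is about 2\%.

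The quadratic law does not require Bessel beams. Suppose that the MMF is split into $M$ single-mode channels, for example by a photonic lantern~\cite{Birks}, and that they form spots on the circles $q_0^2=2\pi j$, $j\le J$, in the focal plane of one collimating lens. Take disjoint spots of radius $\beta$ with amplitudes proportional to $1-|\mathbf q-\mathbf q_0|^2/\beta^2$. Direct integration shows that each has the size $s=6/\beta^2$, and that $u$ has the mean $2\pi j+\beta^2/4$ and the variance $\pi j\beta^2+3\beta^4/80$. Cross terms vanish, so $1-\cos x\le x^2/2$ gives, for every input field,
\begin{equation}
\varepsilon\le\frac{3\pi J}{s}+\frac{27}{40s^2}.
\end{equation}
Spots on different circles are disjoint when $3\pi J/s\le\pi^2/16$, and circle $j$ has room for $\lfloor\pi/\arcsin(\beta/\sqrt{2\pi j})\rfloor$ spots. For large $J$ and small $\varepsilon$ the total is $M\simeq(2\pi J)^{3/2}/(3\beta)\simeq\frac{2}{27}\varepsilon^{3/2}s^2$. This is the scaling~\eqref{eq:Mring} with a smaller constant.

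\section{Interference visibility limit}

Let $s_{\min}$ be the infimum of $s$ over all launches of $M$ modes with $V\ge1-\varepsilon$. In this section we prove that, as $\varepsilon\to0$ and $M\sqrt\varepsilon\to\infty$,
\begin{equation}\label{eq:limit}
\frac{M}{\varepsilon^{3/2}s_{\min}^2}\to C=\frac{81\sqrt6\,\zeta(3)}{80\pi}\approx0.949,
\end{equation}
where $\zeta$ is the Riemann zeta function. Free propagation does not change $\Gamma$, so the limit applies to the beam size in every plane.

The idea is to combine the loss of visibility and the beam size into one operator,
\begin{equation}
H_\mu=1-\cos(u-\varphi)-\mu\nabla_{\mathbf q}^2,\qquad\mu>0 .
\end{equation}
Let $\mathcal N(E)$ be the number of its min-max levels not exceeding $E$, and let $S(\mu)$ be the mean of the lowest $M$ levels. For a given launch we choose $\varphi$ at the fringe maximum. The mean of $H_\mu$ over the launched modes is then $1-V+\mu s$. By Ky Fan's principle~\cite{Fan}, the mean over any $M$ orthonormal functions is at least $S(\mu)$, so
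\begin{equation}\label{eq:fan}
1-V+\mu s\ge S(\mu).
\end{equation}
It remains to count the low levels. We use Dirichlet-Neumann bracketing~\cite{RS}: cutting the plane into pieces with Neumann boundary conditions can only lower the levels, and with Dirichlet conditions can only raise them. All estimates below are uniform in $\varphi$.

Consider first a single fringe, described by
\begin{equation}
A_\omega=-\frac{\omega^2}{2}\frac{d^2}{d\theta^2}+2\sin^2\frac\theta2,\qquad|\theta|\le\pi .
\end{equation}
Let $e^D_n$ and $e^N_n$, $n=0,1,\dots$, be its Dirichlet and Neumann eigenvalues. We compare them with the levels $h_n=\omega(n+\frac12)$ of the harmonic potential $\theta^2/2$.

Replacing the sine by the tangent raises the potential and gives the P\"oschl-Teller problem~\cite{PT}. Its levels are $\frac{\omega^2}{8}[n^2+(2n+1)p]$, where $p>1$ solves $p(p-1)=16/\omega^2$. Since $p\le1+4/\omega$, they are at most $h_n+\omega^2(n+1)^2/8$, and
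\begin{equation}\label{eq:D}
e_n^D\le h_n(1+h_n/2).
\end{equation}

For the opposite bound, assume $e=e^N_n\le1/4$ and take $f$ in the span of the first $n+1$ Neumann eigenfunctions. The function $F=f\cos(\theta/2)$ vanishes at $\pm\pi$, and we extend it by zero. Integration by parts gives
\begin{equation}
\int|F'|^2=\int|f'|^2\cos^2\frac\theta2+\frac14\int|F|^2 .
\end{equation}
Also $\frac12\theta^2\cos^2\frac\theta2\le2\sin^2\frac\theta2$. The harmonic oscillator energy of $F$ is therefore at most $e\|f\|^2+\frac{\omega^2}8\|F\|^2$, while $\|F\|^2\ge(1-e/2)\|f\|^2$. These $F$ form a space of dimension $n+1$, so the min-max principle yields
\begin{equation}\label{eq:aux}
h_n-\frac{\omega^2}{8}\le\frac{e}{1-e/2}.
\end{equation}
At $\omega=1$ this would imply $3/8\le2/7$. Since $e_n^N$ increases with $\omega$, we must have $\omega<1$. The left-hand side of Eq.~\eqref{eq:aux} is then at least $3\omega/8$, so $\omega\le4e$ and $\omega^2/8\le h_ne$. Substituting this back, we find
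\begin{equation}\label{eq:N}
h_n\le\frac{e_n^N}{1-3e_n^N/2}\qquad\text{if }e_n^N\le\tfrac14 .
\end{equation}

We now add up the fringes. Let $E\le1/4$ and let $\Lambda=E^2/\mu$ be large. We cut the plane along the potential maxima $u=v_1,\,v_1+2\pi,\dots$, where $2\pi\le v_1<4\pi$. In the cell $v\le u\le v+2\pi$ we bound the coefficients $u$ and $1/u$ in Eq.~\eqref{eq:radial} by their end values. For each $l$ this leaves $A_\omega$ plus a constant. By Eq.~\eqref{eq:N}, the Neumann level $(n,l)$ of the cell can be at most $E$ only if
\begin{equation}\label{eq:up}
\sqrt{8\mu v}\,(n+\tfrac12)+\frac{\mu l^2}{v+2\pi}\le E_+=\frac{E}{1-3E/2}.
\end{equation}
By Eq.~\eqref{eq:D}, the Dirichlet level is at most $E$ whenever
\begin{equation}\label{eq:low}
\sqrt{8\mu(v+2\pi)}\,(n+\tfrac12)+\frac{\mu l^2}{v}\le E_-=\frac{E}{1+E/2}.
\end{equation}

For a given $n$, the number of allowed integers $l$ differs by at most one from the length of the allowed interval. Summed over $n$, these lengths equal
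\begin{equation}\label{eq:cell}
\Bigl(1+\frac{2\pi}v\Bigr)^{\pm1/2}\frac{\Lambda_\pm}{\sqrt{E_\pm}}\,G(y_\pm).
\end{equation}
Here $\Lambda_\pm=E_\pm^2/\mu$, $y_+=v/\Lambda_+$, $y_-=(v+2\pi)/\Lambda_-$, and
\begin{equation}
G(y)=2\sqrt y\sum_{n\ge0}\Bigl[1-\sqrt{8y}\,(n+\tfrac12)\Bigr]_+^{1/2},
\end{equation}
with $[x]_+=\max(x,0)$. At most $(2y)^{-1/2}$ values of $n$ contribute. Hence $G\le\sqrt2$, $G$ is continuous for $y>0$, and it vanishes for $y\ge1/2$. The substitution $t=\sqrt{8y}\,(n+\frac12)$ gives
\begin{equation}
\begin{aligned}
\int_0^\infty G\,dy&=\frac{4}{8^{3/2}}\sum_{n\ge0}\frac1{(n+\frac12)^3}\int_0^1t^2\sqrt{1-t}\,dt\\
&=\frac{4}{8^{3/2}}\cdot7\zeta(3)\cdot\frac{16}{105}=\frac{2\sqrt2\,\zeta(3)}{15}.
\end{aligned}
\end{equation}
The sum of Eq.~\eqref{eq:cell} over the cells contains a Riemann sum for this integral, with the step $2\pi/\Lambda_\pm$, and is of order $\Lambda^2/\sqrt E$. Dropping the first factor of Eq.~\eqref{eq:cell} changes it by $O(\Lambda\ln\Lambda/\sqrt E)$. The rounding errors in $l$ total $O(\Lambda)$.

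The central disc $u<v_1$ is negligible. Its part where $1-\cos(u-\varphi)\le E$ consists of at most two annuli, the inner of which may be a disc. We separate them by Neumann cuts, after which the remainder has no levels up to $E$. Each annulus has an outer radius $R\le\sqrt{4\pi}$ and a width $d$ with $Rd=O(\sqrt E)$. We drop the potential and count the levels of $-\nabla^2_{\mathbf q}$ up to $K^2=E/\mu$. They have $|l|\le KR$, and the $n$th radial level is lowest for $l=0$. For a nonconstant $l=0$ eigenfunction, $\sqrt q\,\partial_q\psi$ is a Dirichlet eigenfunction of $-\partial_q^2+3/(4q^2)$ with the same eigenvalue, so this level is at least $(\pi n/d)^2$. The annulus thus contributes at most $(1+2KR)(1+Kd/\pi)=O(\Lambda/\sqrt E)$ levels.

The upper and lower counts therefore agree to leading order:
\begin{equation}\label{eq:count}
\mathcal N(E)=c\,\frac{E^{7/2}}{\mu^2}\bigl[1+O(E)+o(1)\bigr],\quad c=\frac{\sqrt2\,\zeta(3)}{15\pi},
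\end{equation}
where $o(1)$ tends to zero as $\Lambda\to\infty$, uniformly in $E\le1/4$.

To finish the proof, we put $E_0=3\varepsilon$ and fix $\mu$ by
\begin{equation}\label{eq:mu}
M=cE_0^{7/2}/\mu^2 .
\end{equation}
Then $(E_0^2/\mu)^2=M\sqrt{E_0}/c\to\infty$, so Eq.~\eqref{eq:count} applies. For fixed $x,\gamma>0$, the operator $H_{\gamma\mu}$ has $\mathcal N(xE_0)/M\to x^{7/2}/\gamma^2$. From $S=\int_0^\infty[1-\mathcal N(E)/M]_+\,dE$ and dominated convergence,
\begin{equation}\label{eq:S}
S(\gamma\mu)/E_0\to\tfrac79\,\gamma^{4/7}.
\end{equation}
With $\gamma=1$, Eq.~\eqref{eq:fan} shows that every launch with $V\ge1-\varepsilon$ has $\mu s\ge[\frac43-o(1)]\varepsilon$. Inserting this into Eq.~\eqref{eq:mu} gives $M\le[C+o(1)]\varepsilon^{3/2}s^2$, where $C=\frac9{16}3^{7/2}c$ is the constant in Eq.~\eqref{eq:limit}.

The bound is attained by the lowest $M$ eigenfunctions of $H_\mu$. Let $s'$ be their mean size and $\varepsilon'$ their mean value of $1-\cos(u-\varphi)$, so that $V\ge1-\varepsilon'$. Ky Fan's principle gives $\varepsilon'+\gamma\mu s'\ge S(\gamma\mu)$, with equality at $\gamma=1$. Therefore
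\begin{equation}
(\gamma-1)\frac{\mu s'}{E_0}\ge\frac79\bigl(\gamma^{4/7}-1\bigr)-o(1).
\end{equation}
Letting $\gamma$ approach 1 from both sides, we obtain $\mu s'/E_0\to4/9$ and hence $\varepsilon'/E_0\to1/3$. If $E_0$ is reduced to $3\varepsilon(1-\delta)$ with a fixed $\delta>0$, then eventually $\varepsilon'\le\varepsilon$, and $M/(\varepsilon^{3/2}s'^2)\to C(1-\delta)^{3/2}$. As $\delta$ is arbitrary, Eq.~\eqref{eq:limit} is proved.

In physical units, the limit~\eqref{eq:limit} and the collimator law~\eqref{eq:Mcol} read
\begin{align}
\sigma^2_{\min}&\simeq0.0817\,\lambda\Delta z\,\frac{\sqrt M}{(1-V)^{3/4}},\\
\sigma^2_{\rm col}&\simeq0.0354\,\lambda\Delta z\,\frac{M}{(1-V)^{1/2}} .
\end{align}
The explicit modes~\eqref{eq:modes} asymptotically exceed the minimal radius by the factor $(0.949/0.795)^{1/4}\approx1.045$.

\section{Interference visibility estimates}

To see the gain at finite $M$, we compare the two launches at equal beam size for $\Delta z=0.6$~m, a delay of 2~ns. Table~\ref{tab} follows from Eqs.~\eqref{eq:Vcol}, \eqref{eq:scol}, \eqref{eq:Vring} and~\eqref{eq:size}, and involves no asymptotic approximation.

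\begin{table}[h]
\caption{Calculated visibility of the collimator and of the ring launch. Ring $j$ carries the modes with $|l|\le L_j$. In the three rows $(L_j)$ is $(23,4)$, $(40,45)$ and $(81,129,152,160,155,137,98)$. Each list gives $M+1$ modes, and the one with the largest bound~\eqref{eq:size} is dropped. The mean of the remaining bounds is below the listed $s$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$N$&$M$&$\lambda$ (nm)&$s$&$\sigma$ (mm)&$m$&$V_{\rm col}$&$V_{\rm ring}$\\
\hline
10&55&1550&162&3.46&54&0.977&0.982\\
18&171&850&442&4.24&99&0.971&0.990\\
60&1830&850&1502&7.81&99&0.740&0.990
\end{tabular}
\end{ruledtabular}
\end{table}

The first row corresponds to the experiment of Ref.~\cite{Tretiakov} with $w_0=1.85$~mm. Here nearly all modes occupy one ring, and the gain in mean visibility is small, although the dependence on the speckle pattern disappears. The second row describes the same 50~$\mu$m fiber at 850~nm, where the error rate falls about threefold.

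The third row uses $N=60$, the value assigned in Ref.~\cite{Tretiakov} to the 105~$\mu$m fiber of Ref.~\cite{Jin2018} to explain its poor uncompensated visibility. The collimator gives an error rate of 13\%, above the 11\% threshold of the standard BB84 proof~\cite{SP}. The ring launch gives 0.5\%. To match it, the collimator would need $\sigma\approx18$~mm, or 5.4 times the beam area. Since $s\propto\sigma^2/\Delta z$, this factor can be spent instead on a 5.4 times longer delay.

These values are ideal, and the main practical cost is the mode converter. It stands before the first beamsplitter and need not be mode selective. By Eq.~\eqref{eq:Vring}, neither crosstalk nor mode-dependent loss within the span of the ring modes changes the visibility. Stray light does matter: by Eq.~\eqref{eq:power}, misplacing a fraction $\delta$ of the power in the $\mathbf q$ plane lowers $V$ by up to $2\delta$. Multi-plane light conversion~\cite{Labroille} is a candidate technology. It has addressed 45 fiber modes with an insertion loss of about 4~dB~\cite{Bade} and has been extended to 1035 Hermite-Gaussian modes~\cite{Fontaine}. We have not designed a converter for the modes~\eqref{eq:modes}, and its loss would have to be weighed against the lower error rate.

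Alignment tolerances follow from the triangle inequality, because $\sqrt{2(1-V)}$ is the rms distance between the two normalized interfering fields at the fringe maximum. With $k=2\pi/\lambda$, a tilt $\alpha$ of one beam relative to the other adds at most $k\alpha\sigma/\sqrt2$ to $\sqrt{1-V}$, where $\sigma$ is taken at the tilted mirror. A narrower beam thus has a larger guaranteed mirror tolerance.

On the other hand, the rings must be matched to the delay. After readjusting $\varphi$, a relative error $\delta$ in $\Delta z$ shifts the phase on $J$ rings by at most $\pi J|\delta|$, and so adds at most $\pi J|\delta|/\sqrt2$ to $\sqrt{1-V}$. In the third row, an error of $10^{-3}$ leaves $V>0.986$. The rings must also be centered. Tilting the whole input by $\alpha$ shifts the phase on a ring of cone angle $\vartheta$ by up to about $k\Delta z\,\vartheta\alpha$. For the outer ring of the third row, $\vartheta=4.3$~mrad, this is 0.02~rad per microradian. The scheme is therefore meant for fiber-fed receivers, and it does not offer the wide field of view of compensated designs~\cite{Offner,Herriott}.

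\section{Conclusion}

We determined how many spatial modes can interfere with high visibility in a delay interferometer without compensation elements. With a collimator this number is proportional to the beam area. Distributing the modes over successive ring fringes makes it proportional to the square of the area, and an explicit choice of modes makes the visibility independent of the speckle pattern. We proved that no lossless input optics improves this scaling and found the optimal constant, which the explicit modes approach within 5\% in beam radius. The advantage grows with the number of modes, so it is largest for the large-core fibers that collect atmospheric signals best. Building a low-loss converter and testing the launch experimentally remain to be done.

\end{document}
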